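# Identification of Structural Measures in Short Triangular Panels with Multidimensional Heterogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Control function methods for triangular models require the heterogeneity in the first stage to be, in effect, scalar. We show that a short panel removes this requirement, and we determine how short the panel can be. If the slope of the first stage in the instrument has a $k$-factor structure across units, the average structural function is identified from $k+1$ periods when the loadings are known and from $2k+1$ periods when they are not. Neither number can be lowered. The case $k=0$ is the theorem of Imbens and Newey. The outcome may be binary, its equation is unrestricted, and no distribution is specified. With $d$ endogenous regressors, a unit-specific nonparametric response to the instruments, and arbitrary feedback, $d+1$ periods are necessary and sufficient. Point identification uses a continuous instrument with large support. For a scalar regressor, bounds are given when the support is small.

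## 1 Introduction

Chamberlain (2010) and Arellano and Bonhomme (2011) describe how little a short panel of binary outcomes may reveal when the regressors depend on unobserved heterogeneity. If the regressors also depend on time-varying errors, the usual route to the average structural function (ASF) and the average partial effect (APE) is a control function, as in Blundell and Powell (2004) and Imbens and Newey (2009) (henceforth IN). IN leave the outcome equation free, but their first stage must be monotone in a scalar unobservable. Two units that make the same choice at the same value of the instrument must then respond identically to a change in it. A random intercept together with a random slope already violates this.

The restriction has been hard to remove. Kasy (2011) shows that control functions fail under multidimensional first-stage heterogeneity. Kasy (2014) claimed that monotonicity in the instrument restores identification, but the result was withdrawn in Hoderlein, Holzmann, Kasy and Meister (2017). Hoderlein, Holzmann and Meister (2017) find failures of identification even when both equations are linear with random coefficients. Positive results for cross sections concern weighted effects (Angrist, Graddy and Imbens, 2000), concern binary treatments (Gautier and Hoderlein, 2011), or exclude interactions between the instrument and the confounder in the treatment density (Chen, Zhang and Cui, 2026).

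Panel data have been used to admit more heterogeneity, at a price. Papke and Wooldridge (2008) and Tiwari (2021) specify error distributions, and Fernández-Val and Vella (2011) need a long panel. Laage (2020) and Li (2021) have outcome equations that are linear in the regressors. de Paula and Tamer (2026) study repeated binary treatments, for which short panels yield polynomial moments of the unit-level response probabilities. Tiwari (2021), our starting point, uses posterior means of normally distributed first-stage effects as control functions. That paper closes by asking for a method free of distributional assumptions and for one that covers dynamic models.

We take a different route, which does not construct a control variable. As the instrument sweeps through its range, each unit passes a given level $x$ of the regressor once, net of reversals. A cross section overcounts units that pass slowly. Weighting each unit by its own first-stage slope removes the distortion, and the other periods of a panel measure that slope. For example, let $X_{it}=h_i(Z_{it})+\varepsilon_{it}$, where $h_i$ is an arbitrary smooth unit-specific function running from $-\infty$ to $\infty$, and let the instrument be randomly assigned. When the densities and moments exist, the ASF is

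$$
G(x)=\int f_{X_1|Z_1}(x\mid z)\,\frac{\partial}{\partial z'}E[Y_1X_2\mid X_1=x,Z_1=z,Z_2=z']\Big|_{z'=z}\,dz. \tag{1.1}
$$

The paper makes four contributions. First, if the first-stage slope has $k$ unit-specific factors, the distribution of potential outcomes is identified from $k+1$ periods with known loadings and from $2k+1$ with unknown loadings (Theorem 1). No monotonicity, completeness or serial independence is assumed. Secondly, both numbers are minimal, even for a threshold-crossing binary outcome (Theorem 2). Without a bound on $k$ no finite panel suffices, and the worst-case width of the identified set has exact order $1/T$ (Proposition 1). Thirdly, with $d$ endogenous regressors and arbitrary feedback, $d+1$ periods are necessary and sufficient, and longer panels identify dynamic counterfactuals (Theorems 3 and 4). Finally, with a random coefficient first stage, weighted APEs are estimable at rate $\sqrt N$ by a sample mean (Proposition 2). Unlike Tiwari (2021), we need continuous instruments.

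Several of our tools are borrowed. The weighting identity is the change of variables behind the Kac–Rice formula (Azaïs and Wschebor, 2009). Hoderlein and White (2012) differentiate panel regressions at points where two periods coincide. The use of two disjoint full-rank blocks comes from factor analysis (Anderson and Rubin, 1956). Matching the moments of two mixing distributions is a standard device (Lindsay, 1989; Vandermeulen and Scott, 2019).

Section 2 sets out the model and the results. Section 3 compares the method with the traditional control function in a closed-form example, and Section 4 concludes. The longer proofs are in Appendix A.

## 2 Model Specification, Identification and Estimation

We drop the unit subscript. In periods $t=1,\dots,T$ we observe instruments $Z_t\in\mathcal Z$, endogenous regressors $X_t\in\mathbb R^d$, and an outcome

$$
Y_t=g_t(X^t,Y^{t-1},\omega). \tag{2.1}
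$$

Here $\mathcal Z\subset\mathbb R^d$ is open and superscripts denote histories. The element $\omega$ of a standard Borel space collects all unobservables, permanent and transitory. All structural functions are jointly measurable, and $g_t$ is otherwise unrestricted. The leading case is $Y_t=1\{X_t'\beta+\theta+\zeta_t>0\}$, where $\beta$ may be unit-specific.

Write $Y(x)=g_1(x,\omega)$. The ASF is $G(x)=E\,Y(x)$, and APEs are its differences or derivatives. We take $0\le Y_t\le1$. For a general outcome, applying the results to $1\{Y\le y\}$ gives the distribution of $Y(x)$.

The first stage, specified below, determines $X_t$ from $Z_t$, $\omega$ and the past. Each fixed instrument path $\mathbf z=(z_1,\dots,z_T)$ therefore generates potential histories $(X(\mathbf z),Y(\mathbf z))$. Their law is denoted by $Q_{\mathbf z}$.

**AS 1.** *There is an observed $W$ such that, given $(\omega,W,Z^{t-1})$, the instrument $Z_t$ has a density $q_t$ that is positive on $\mathcal Z$ and depends only on $(W,Z^{t-1},X^{t-1},Y^{t-1})$.*

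An object is *identified* if it is the same in any two structures that satisfy the stated assumptions and give the observables the same distribution. Given $(\omega,W)$, the path $Z^T$ has density $\prod_t q_t$. Hence, as in Robins (1986), for Borel $F\ge0$,

$$
E\Big[\frac{F(Z^T,X^T,Y^T)}{\prod_t q_t}\Big]=\int_{\mathcal Z^T}E\,F(\mathbf z,X(\mathbf z),Y(\mathbf z))\,d\mathbf z. \tag{2.2}
$$

The $q_t$ are identified, so $Q_{\mathbf z}$ is identified for almost every $\mathbf z$.

**Remark 1.** AS 1 allows the instruments to be correlated with the individual effects in the manner of Mundlak (1978). Let $Z_t=\mu(\omega)+\eta_t$ for $t\le T+1$, with $\eta_t$ i.i.d. nondegenerate normal and independent of $\omega$. Let $W$ be the mean of these $T+1$ values. Then $(Z_t-W)_{t\le T}$ is nondegenerate normal and independent of $(\omega,W)$, so AS 1 holds. Only the instrument has to be observed in the extra period.

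### 2.1 Identification of the Average Structural Function and Average Partial Effects

In this subsection and the next, $d=1$ and $\mathcal Z$ is an interval.

**AS 2.** *$X_t=h_t(Z_t)$, where $h_t=h_t(\cdot,\omega)$ is continuously differentiable and $E\sup_{z\in I}|h_t'(z)|^2<\infty$ for each compact $I\subset\mathcal Z$.*

**AS 3.** *There are nonrandom Borel functions $b_t$ and $v_t$, with values in $\mathbb R$ and $\mathbb R^k$, and a random function $c(z)=c(z,\omega)\in\mathbb R^k$ common to all periods, such that*

$$
h_t'(z)=b_t(h_t(z),z)+v_t(h_t(z),z)'c(z). \tag{2.3}
$$

The factors $c(\cdot)$ are functions, so the heterogeneity is infinite-dimensional whenever $k\geq1$. Equation (2.3) restricts only slopes. The levels of the $h_t$ may be serially dependent, nonstationary, and arbitrarily related to $c$ and to the outcome errors. The $b_t$ are always unknown.

For fixed $z$, put

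$$
H=(h_1(z),\dots,h_T(z)),\qquad D_t=h_t'(z),\qquad Y=Y(h_1(z)).
$$

For a set $S$ of periods, let $D_S=(D_t)_{t\in S}$, and let $V_S$ be the matrix with rows $v_t(h_t(z),z)'$, $t\in S$. We call $S$ *spanning* if, for almost every $z$, $V_S$ has rank $k$ almost surely.

Any $k$ periods are spanning if $H$ has a density and $v_t=v$ is real analytic in $x$ with linearly independent components. The determinant is then a nonzero analytic function of $H$.

The table lists some first stages covered by AS 3. The functions $\mu$ and $\sigma>0$ are unit-specific, and the last column is the panel length used by Theorem 1.

| First stage | $k$ | Loadings | $T$ |
|---|---|---|---|
| $X_t=h(Z_t,\varepsilon_t)$, increasing in scalar $\varepsilon_t$ (IN) | 0 | none | 1 |
| $X_t=\mu(Z_t)+\varepsilon_t$, including random coefficients | 1 | $1$ | 2 |
| $X_t=\mu(Z_t)+\sigma(Z_t)\varepsilon_t$, with $\varepsilon_2\ne\varepsilon_3$ a.s. | 2 | $(1,x)$ | 3 |
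| $\Gamma_t(X_t)=\mu(Z_t)+\varepsilon_t$, with $\Gamma_t$ unknown and $\Gamma_t'>0$ | 1 | unknown | 3 |
| $k+1$ latent types, each with its own IN first stage, and spanning sets as above | $k$ | unknown | $2k+1$ |

For $l<u$ in $\mathcal Z$, define

$$
\begin{aligned}
G_{l,u}(x)&=E\big[Y(x)\,\big(1\{h_1(l)<x\}-1\{h_1(u)<x\}\big)\big],\\
P_{l,u}(x)&=1-\Pr(h_1(l)<x)+\Pr(h_1(u)<x).
\end{aligned}
$$

**Lemma 1.** *Under AS 2, for every bounded Borel $w$,*

$$
\int w(x)\,G_{l,u}(x)\,dx=\int_l^u E\big[w(h_1(z))\,Y D_1\big]\,dz. \tag{2.4}
$$

**Proof of Lemma 1.** For a $C^1$ function $h$, monotone or not, $\int_l^uF(h(z))h'(z)\,dz=\int_{h(l)}^{h(u)}F(x)\,dx$. This holds for continuous $F$, and hence for bounded Borel $F$ by a monotone class argument. Take $F(x)=w(x)Y(x)$ for each $\omega$, and apply Fubini's theorem. ∎

The right side of (2.4) is not directly observable, because moving $z_1$ changes $Y$ as well as $X_1$. Moving a later instrument leaves $Y$ fixed, which gives the next lemma.

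**Lemma 2.** *Under AS 1 and AS 2, for almost every $z$, the law of $H$ is identified. So are the conditional expectations given $H$ of $Y$, of each $D_t$, of $D_sD_t$ for $s\ne t$, and of $YD_t$ for $t\ge2$.*

**Proof of Lemma 2.** *Given in Appendix A.*

**Theorem 1.** *Let AS 1–3 hold, together with one of the following.*

*(a) The loadings $v_t$ are known, and a given set $S\subset\{2,\dots,T\}$ is spanning. Put $\lambda'=v_1(h_1(z),z)'(V_S'V_S)^{-1}V_S'$.*

*(b) The loadings and $k$ are unknown, and two given disjoint sets $S,R\subset\{2,\dots,T\}$ are spanning. Put $\lambda'=\mathrm{Cov}(D_1,D_R\mid H)\,\mathrm{Cov}(D_S,D_R\mid H)^+$, where $+$ denotes the Moore–Penrose inverse.*

*Then $G_{l,u}(x)$ is identified for almost every $x$, through*

$$
\int w\,G_{l,u}\,dx=\int_l^uE\Big[w(h_1(z))\big\{E(Y\mid H)\,E(D_1\mid H)+\lambda'\,\mathrm{Cov}(D_S,Y\mid H)\big\}\Big]dz. \tag{2.5}
$$

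*Moreover, $P_{l,u}$ is identified and*

$$
G_{l,u}(x)\le G(x)\le G_{l,u}(x)+P_{l,u}(x). \tag{2.6}
$$

*In particular, suppose that $h_1(z)$ tends in probability to $-\infty$ and $+\infty$ at the lower and upper ends of $\mathcal Z$. Then $G$ is identified almost everywhere. If $G$ is continuous, it is identified everywhere, and so are the APEs.*

**Proof of Theorem 1.** *Given in Appendix A.*

Case (a) needs only $T=k+1$ periods, and case (b) only $T=2k+1$.

**Remark 2.** When $k=0$, the covariance term in (2.5) is absent and one period is enough. With a smooth conditional distribution function $F(x\mid z)$, we have $f(x\mid z)E(D_1\mid h_1(z)=x)=-\partial_zF(x\mid z)$. Under large support, (2.5) becomes

$$
G_{CF}(x)=\int E(Y_1\mid X_1=x,Z_1=z)\,\{-\partial_zF(x\mid z)\}\,dz, \tag{2.7}
$$

where we take $W$ to be trivial. This is IN's formula, written in $z$ instead of the control variable $F(x\mid z)$. For $k\ge1$, it omits the covariance between the outcome and the first-stage slope.

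**Remark 3.** The bounds (2.6) have the same form as IN's. If $h_1$ is strictly increasing, their limits as $(l,u)$ expands to $\mathcal Z$ are sharp. Indeed, $Y(x)$ can be reset to $0$ or to $1$ for all $x$ outside the range of $h_1$ without changing the data.

### 2.2 The Minimal Number of Periods

**Theorem 2.** *Let $\mathcal Z=\mathbb R$ and $k\ge1$. In each case below there are two observationally equivalent structures that satisfy AS 1–3 and have different continuous ASFs. In both structures the instruments are independent of $\omega$, every $h_t$ is an increasing bijection of $\mathbb R$, and $Y_t=1\{X_t+U_t>0\}$.*

*(a) $T=k$, $b_t=1$, and $v_t(x,z)=v(x)$, where $v$ is any given smooth function with linearly independent components. The periods are exchangeable. If $v$ is analytic, the $k$ periods form a spanning set.*

*(b) $T=2k$, and every set of $k$ periods is spanning. The first stage is $X_t=h(Z_t,\tau,\varepsilon_t)$, where $h$ is increasing in $\varepsilon_t$, the individual effect $\tau$ takes $k+1$ values, and $(\varepsilon_t,U_t)$ is i.i.d. given $\tau$.*

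**Proof of Theorem 2.** *Given in Appendix A.*

Both counts in Theorem 1 are therefore minimal. For instance, the location-scale first stage needs exactly three periods.

Since $k$ is arbitrary in (b), no finite panel identifies the ASF in the general nonseparable model $X_t=h(Z_t,\tau,\varepsilon_t)$, even with a scalar individual effect and i.i.d. shocks. Some bound on the rank is thus unavoidable. Without one, the following rate holds.

**Proposition 1.** *Consider structures that satisfy AS 1 and AS 2, in which $(h_1,\dots,h_T)$ is exchangeable and $h_t'(z)=\nu(h_t(z),z,\omega)$. Suppose $|\nu|\le L$ and $\nu$ is $L$-Lipschitz in its first argument. For any two observationally equivalent such structures and any compact interval $K$,*

$$
\int_K|G_{l,u}-\tilde G_{l,u}|\,dx\le\frac{2L(u-l)(1+2|K|)}{T}.
$$

*There are $L,K,l,u$ and $C>0$ such that, for every $T$, some such pair makes the left side at least $C/T$.*

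**Proof of Proposition 1.** *Given in Appendix A.*

### 2.3 Multiple Endogenous Regressors, Feedback and Dynamics

Now let $d\ge1$ and $\mathcal Z=\mathbb R^d$. The next assumption replaces AS 2 and AS 3.

**AS 4.** *$X_t=h(Z_t)+\varepsilon_t$, where $\varepsilon_t$ is an arbitrary function of $(Z^{t-1},X^{t-1},Y^{t-1},\omega)$. The map $h=h(\cdot,\omega):\mathbb R^d\to\mathbb R^d$ is $C^1$, proper, and of Brouwer degree one. For almost every $y$, the equation $h(z)=y$ has at most $n(\omega)$ solutions. The variables $n$ and $\sup_{|z|\le r}\|J(z)\|$, for $r<\infty$, have finite moments of all orders, where $J=\partial h/\partial z'$.*

The topological conditions hold with $n=1$ for any orientation-preserving diffeomorphism of $\mathbb R^d$, such as $h(z)=Bz$ with $\det B>0$. They also allow folds. When $d=1$, a proper map has degree one if and only if $h(\pm\infty)=\pm\infty$.

Let $Y_t(x^t)$ be the outcome obtained from (2.1) when the regressors are set to $x^t$.

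**Theorem 3.** *Let AS 1 and AS 4 hold, with $T\ge m(d+1)$. For every bounded Borel $\varphi$,*

$$
E\,\varphi\big(Y_1(x_1),\dots,Y_m(x^m)\big)
$$

*is identified for almost every $x^m\in\mathbb R^{md}$. In particular, $d+1$ periods identify the ASF almost everywhere.*

**Proof of Theorem 3.** *Given in Appendix A.*

**Remark 4.** Consider $Y_t=1\{\gamma Y_{t-1}+X_t'\beta+\theta+\zeta_t>0\}$. Let $\gamma,\beta,\theta$ be unit-specific, and leave $Y_0$ and the serial dependence of $\zeta_t$ unrestricted. Suppose the first component of $\beta$ is positive. Sending the first component of $x_1$ to $\pm\infty$ drives $Y_1(x_1)$ to $1$ or $0$. With $m=2$, Theorem 3 then identifies $\Pr(\gamma y+x'\beta+\theta+\zeta_2>0)$ for $y=0,1$ and almost every $x$. Average state dependence is thus identified from $2(d+1)$ periods, despite endogeneity and feedback.

**Theorem 4.** *For every $d\ge1$ and $T=d$, there are two observationally equivalent structures that satisfy AS 1 and AS 4 and have different continuous ASFs. In both, the outcome is binary and $X_t=BZ_t+\varepsilon_t$. The matrix $B$ is uniform on a small ball around the identity, and the $\varepsilon_t$ are i.i.d. standard normal and independent of $B$.*

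**Proof of Theorem 4.** *Given in Appendix A.*

### 2.4 Estimation

With a random coefficient first stage, no smoothing is needed. Write $Z_{t,a}$ for the $a$th component of $Z_t$.

**Proposition 2.** *Let AS 4 hold with $h(z)=Bz$. Let the $Z_t$ be i.i.d. and independent of $\omega$, with mean zero, identity covariance matrix, and a known continuous positive density $q$. Suppose that $B$, $B^{-1}$ and $\varepsilon_1$ are bounded, and that $Z_t$ and $\varepsilon_t$ have finite moments of order $4d$. For bounded Borel $w$ with compact support, put*

$$
\psi=\frac{w(X_1)\,Y_1}{q(Z_1)}\,\det\big[X_2Z_{2,1},\;X_3Z_{3,2},\;\dots,\;X_{d+1}Z_{d+1,d}\big].
$$

*Then $E\psi=\int wG\,dx$ and $E\psi^2<\infty$. The mean of $\psi$ over $N$ independent units is therefore unbiased, $\sqrt N$-consistent and asymptotically normal.*

**Proof of Proposition 2.** On $\{w(X_1)\ne0\}$, the instrument $Z_1=B^{-1}(X_1-\varepsilon_1)$ is bounded, so the first factor of $\psi$ is bounded. Each column of the determinant has $2d$ moments, and Hölder's inequality gives $E\psi^2<\infty$.

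Next, $E(X_tZ_{t,a}\mid\omega,Z^{t-1})$ is the $a$th column of $B$. Conditioning successively, from period $d+1$ back to period 2, replaces the determinant by $\det B$. Therefore

$$
E\psi=E\int w(Bz+\varepsilon_1)\,Y(Bz+\varepsilon_1)\det B\,dz=\int wG\,dx.\qquad∎
$$

If $G$ is continuously differentiable and $\tilde w$ is smooth with compact support, the choice $w=-\partial_j\tilde w$ estimates the weighted APE $\int\tilde w\,\partial_jG\,dx$.

## 3 Comparison with the Traditional Control Function

Let $X_t=BZ_t+\varepsilon_t$, where $B$ equals $1$ or $3$ with equal probability and the $\varepsilon_t$ are independent and uniform on $[-1,1]$. Let the instruments be randomly assigned on $\mathbb R$, and let $Y_t=1\{B=1\}$. The regressor has no causal effect, and $G\equiv1/2$.

Put $I_b=1\{|x-bz|\le1\}$. Then $-\partial_zF(x\mid z)=(I_1+3I_3)/4$ and $E(Y_1\mid X_1=x,Z_1=z)=I_1/(I_1+I_3)$. Formula (2.7) gives

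$$
G_{CF}(x)=\frac12+\frac14\int I_1I_3\,dz=
\begin{cases}2/3,&|x|\le1,\\ (5-|x|)/6,&1\le|x|\le2,\\ 1/2,&|x|\ge2.\end{cases}
$$

The traditional control function reports an APE of $-1/6$ on $(1,2)$, although the instrument is valid, monotone and of full support. With a second period, the integrand in (1.1) is

$$
f(x\mid z)\,E(Y_1B\mid X_1=x,Z_1=z)=I_1/4.
$$

It integrates to the true value $1/2$ at every $x$.

## 4 Concluding Remarks

We have shown that multidimensional first-stage heterogeneity, which defeats control functions in a cross section, is compatible with point identification in a short panel. The number of periods required is set by the rank of the heterogeneity in the first-stage slope: $k+1$ with known loadings and $2k+1$ with unknown loadings. With $d$ regressors and an additive level shock the number is $d+1$, and feedback does not raise it.

Three questions remain open. We allow feedback into the first stage only under AS 4, and not for general loadings. We do not know whether $m(d+1)$ periods are necessary in Theorem 3 when $m\ge2$. Finally, we have not derived rates of estimation for nonlinear $h$.

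## Appendix A: Proofs

### Proof of Lemma 2

Let $\Psi:\mathbb R^T\to\mathbb R$ be smooth and bounded, with bounded derivatives. Define

$$
\begin{aligned}
A(\mathbf z)&=E\,\Psi(h_1(z_1),\dots,h_T(z_T)),\\
A_Y(\mathbf z)&=E\big[Y(h_1(z_1))\,\Psi(h_1(z_1),\dots,h_T(z_T))\big].
\end{aligned}
$$

By (2.2), both are identified outside a null set that does not depend on $\Psi$. The function $A$ is continuous, so it is identified everywhere. The function $A_Y$ is continuous in $(z_2,\dots,z_T)$. By Fubini's theorem, for almost every $z_1$ it is therefore identified at all $(z_2,\dots,z_T)$.

Fix such a value $z_1=z$, and evaluate at $\mathbf z=(z,\dots,z)$. This identifies the law of $H$ and $E(Y\mid H)$. AS 2 permits differentiation under the expectation, which gives

$$
\begin{aligned}
\partial_tA&=E[\partial_t\Psi(H)\,D_t],\\
\partial_s\partial_tA&=E[\partial_s\partial_t\Psi(H)\,D_sD_t]&&(s\ne t),\\
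\partial_tA_Y&=E[\partial_t\Psi(H)\,YD_t]&&(t\ge2).
\end{aligned}
$$

Every smooth compactly supported function equals $\partial_t\Psi$ for an admissible $\Psi$, obtained by integrating in the $t$th coordinate. Likewise it equals $\partial_s\partial_t\Psi$ for another admissible $\Psi$.

Hence the finite signed measures $E[D_t;H\in\cdot\,]$, $E[D_sD_t;H\in\cdot\,]$ and $E[YD_t;H\in\cdot\,]$ are identified. Their densities with respect to the law of $H$ are the required conditional expectations. ∎

### Proof of Theorem 1

Fix a $z$ at which Lemma 2 and the rank conditions hold, and condition on $H$. The $b_t$ and $v_t$ are then constants, and the $D_t$ are square integrable. Since $V_S$ has rank $k$, $c(z)$ is an affine function of $D_S$, so $\Sigma=\mathrm{Var}(c(z)\mid H)$ exists. By (2.3),

$$
\mathrm{Var}(D_1-\lambda'D_S\mid H)=(v_1'-\lambda'V_S)\,\Sigma\,(v_1'-\lambda'V_S)'. \tag{A.1}
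$$

In case (a), $\lambda'V_S=v_1'$, so (A.1) is zero.

In case (b), put

$$
C=\mathrm{Cov}(D_S,D_R\mid H)=V_S\Sigma V_R',\qquad r'=\mathrm{Cov}(D_1,D_R\mid H)=v_1'\Sigma V_R'.
$$

Because $V_S$ has rank $k$, $r'$ lies in the row space of $C$. So $\lambda'C=r'C^+C=r'$, which says that $(v_1'-\lambda'V_S)\Sigma V_R'=0$. Because $V_R$ has rank $k$, this implies $(v_1'-\lambda'V_S)\Sigma=0$. Again (A.1) is zero.

In both cases, then, $\mathrm{Cov}(D_1,Y\mid H)=\lambda'\mathrm{Cov}(D_S,Y\mid H)$. The expression in braces in (2.5) therefore equals $E(YD_1\mid H)$, and (2.5) follows from Lemma 1.

Every term in the braces is identified by Lemma 2. In case (b) this uses that $\{1\}$, $S$ and $R$ are disjoint, so that $C$ and $r$ involve only products of slopes from different periods. As $w$ is arbitrary, $G_{l,u}$ is identified almost everywhere.

The law of $h_1(z)$ is identified for every $z$, by the continuity of $A$ in the proof of Lemma 2. So $P_{l,u}$ is identified. The variable

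$$
M=1-1\{h_1(l)<x\}+1\{h_1(u)<x\}
$$

is nonnegative with mean $P_{l,u}(x)$, and $G(x)-G_{l,u}(x)=E[Y(x)M]$. This gives (2.6). Under the support condition, $P_{l,u}(x)\to0$ along any sequence of intervals that expands to $\mathcal Z$, which proves the last assertion. ∎

### Proof of Theorem 2

In both parts, give the instruments any fixed positive density, independently of $\omega$. It then suffices to match $Q_{\mathbf z}$ for all $\mathbf z$.

Let $\Phi$ be the standard normal distribution function. We use the following fact. Suppose $\Delta$ is a random $C^1$ function, supported in a fixed compact set, whose derivative is bounded by a constant. Then for all sufficiently small $\kappa>0$, both $\Phi+\kappa\Delta$ and $\Phi-\kappa\Delta$ are continuous distribution functions. If $-U$ is drawn from one of them, $1\{x+U>0\}$ has conditional mean $\Phi(x)\pm\kappa\Delta(x)$.

**Part (a).**

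*The first stage.* Choose $\xi,\xi_2,\dots,\xi_k$ at which the values of $v$ are linearly independent. Choose $\delta<1/8$ so small that independence persists when each $\xi_t$, $t\ge2$, is moved by at most $2\delta$.

Draw independently a fair sign $\tau=\pm1$, a variable $e_1$ uniform on $[\xi-1,\xi+1]$, and variables $e_t$ uniform on $[\xi_t-\delta,\xi_t+\delta]$ for $t\geq2$. Write $\bar e=(e_2,\dots,e_k)$. For $|z|\le\delta$, let $\ell(z,\bar e)\in\mathbb R^k$ solve

$$
v(\xi)'\ell=1,\qquad v(e_t+z)'\ell=0\quad(t=2,\dots,k).
$$

The solution is smooth in $(z,\bar e)$.

Let $\eta\ge0$ be smooth, nonzero and supported in $(-\delta,\delta)$. Put $c(z)=\kappa_0\tau\eta(z)\ell(z,\bar e)$, extended by zero. Take $\kappa_0>0$ so small that $|v(x)'c(z)|\le1/2$ whenever $|x-\xi|\le2$.

The functions $h_t(z)=e_t+z$, $t\ge2$, solve $h'=1+v(h)'c(z)$. Let $h_1$ solve the same equation with $h_1(-\delta)=e_1-\delta$. Then $|h_1(z)-e_1-z|\le\delta$, and $h_1'\in[1/2,3/2]$ on all of $\mathbb R$.

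Given $(\tau,\bar e)$, the map $e_1\mapsto h_1(z)$ is smooth with a positive derivative, since it is the flow of a scalar differential equation. For $|z|\le\delta$ its image contains $[\xi-1/2,\xi+1/2]$ in its interior. So $h_1(z)$ has a conditional density $f(x\mid z,\tau,\bar e)$ that is smooth and positive on the compact set where $|x-\xi|\le1/2$, $|z|\le\delta$, and $\bar e$ lies in its support.

*The outcomes.* Let $\chi$ be smooth and supported in $(\xi-1/2,\xi+1/2)$, with $\chi(\xi)=1$. With $\zeta=h_1^{-1}$, define

$$
\Delta(x)=\frac{\tau\,\chi(x)\,\eta(\zeta(x))}{f(x\mid\zeta(x),\tau,\bar e)},
$$

taken to be zero where the numerator vanishes. This function and its derivative are bounded by constants. In the two structures, draw $-U_1$ from $\Phi+\kappa\Delta$ and $\Phi-\kappa\Delta$ respectively. Let $U_2,\dots,U_k$ be independent standard normal variables in both.

*Equivalence.* Given $\bar e$, the later periods are independent of period 1 and have the same law in both structures. At the instrument value $z_1$ we have $\zeta(X_1)=z_1$. So, given $\bar e$, the density of $X_1$ on the event $\{Y_1=1\}$ is

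$$
\frac12\sum_{\tau=\pm1}\big[\Phi(x)f(x\mid z_1,\tau,\bar e)\pm\kappa\tau\chi(x)\eta(z_1)\big].
$$

The terms in $\kappa$ cancel, and the law of $X_1$ is the same in both structures. Hence the $Q_{\mathbf z}$ coincide.

*The ASFs.* The ASFs are $\Phi\pm\kappa E\Delta$. Substituting $x=h_1(z)$ gives

$$
\begin{aligned}
\int w\,E\Delta\,dx&=\int E\big[w(h_1(z))\Delta(h_1(z))h_1'(z)\big]dz\\
&=\iint w(x)\chi(x)\eta(z)\,E\big[\tau\{1+\kappa_0\tau\eta(z)v(x)'\ell(z,\bar e)\}\big]\,dx\,dz.
\end{aligned}
$$

By continuity,

$$
E\Delta(x)=\kappa_0\chi(x)\int\eta(z)^2\,v(x)'E\ell(z,\bar e)\,dz,
$$

and in particular $E\Delta(\xi)=\kappa_0\int\eta^2>0$.

Finally, relabel the periods by an independent uniform permutation. This makes them exchangeable and preserves both AS 3 and the equivalence. It divides the difference between the ASFs by $T$. Since $H$ has a density, the $k$ periods are spanning when $v$ is analytic.

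**Part (b).**

*The first stage.* Let $\Lambda$ be the logistic distribution function. Put

$$
p=\Lambda(x-z),\qquad a(z)=\Lambda(z)/2,\qquad s=a(z)(1-2p).
$$

For $\tau\in(0,1]$, define

$$
F_\tau(x\mid z)=p+\tau a(z)\,p(1-p),\qquad f_\tau(x\mid z)=p(1-p)(1+\tau s).
$$

Since $|s|<1/2$, $F_\tau$ is a distribution function in $x$ with positive density $f_\tau$.

Let the $\varepsilon_t$ be i.i.d. uniform on $(0,1)$ and independent of $\tau$. Define $h_t$ by $F_\tau(h_t(z)\mid z)=\varepsilon_t$. Then $h_t'(z)=\nu_\tau(h_t(z),z)$, where

$$
\nu_\tau=-\frac{\partial_zF_\tau}{f_\tau}=1-a'(z)\frac{\tau}{1+\tau s}.
$$

As $0<a'\le1/8$, we have $\nu_\tau\in[3/4,1]$, so $h_t$ is an increasing bijection of $\mathbb R$.

Suppose $\tau$ takes the distinct values $\tau_0,\dots,\tau_k$. Then AS 3 holds with $b_t=\nu_{\tau_0}$, loadings $\nu_{\tau_j}-\nu_{\tau_0}$, and factors $1\{\tau=\tau_j\}$, for $j=1,\dots,k$.

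The functions $s\mapsto\tau_j/(1+\tau_js)$ have distinct poles, and $s$ ranges over an interval as $x$ varies. So for each $z$ the loadings are linearly independent analytic functions of $x$. Since $H$ has a density, every set of $k$ periods is spanning.

*The outcomes.* Let $\chi,\eta\ge0$ be smooth, nonzero and compactly supported. With $\zeta_t=h_t^{-1}$, put

$$
\Delta_t(x)=\frac{\chi(x)\,\eta(\zeta_t(x))}{f_\tau(x\mid\zeta_t(x))}.
$$

Its derivative is bounded by a constant that does not depend on $(\tau,\varepsilon_t)$. Given $\tau$ and the $\varepsilon_t$, draw the $-U_t$ independently from $\Phi+\kappa\Delta_t$.

Given $\tau$, the periods are independent. At the instrument value $z$, the density of $X_t$ is $f_\tau(x\mid z)$, and its density on $\{Y_t=1\}$ is $\Phi(x)f_\tau(x\mid z)+\kappa\chi(x)\eta(z)$. Both are affine in $\tau$. So $Q_{\mathbf z}$ depends on the distribution of $\tau$ only through its first $T=2k$ moments.

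The substitution used in part (a) gives

$$
G(x)=\Phi(x)+\kappa\chi(x)\int\eta(z)\,E\nu_\tau(x,z)\,dz. \tag{A.2}
$$

*Two distributions for $\tau$.* Take $0<\sigma_0<\dots<\sigma_{2k+1}\le1$ and put $\pi_j=1/\prod_{i\ne j}(\sigma_j-\sigma_i)$. The sum $\sum_j\pi_j\psi(\sigma_j)$ is the divided difference of $\psi$ of order $2k+1$. It vanishes for polynomials $\psi$ of degree at most $2k$.

The $\pi_j$ alternate in sign. Their positive and negative parts therefore have $k+1$ atoms each and a common mass $M$. Dividing by $M$ gives two distributions for $\tau$ with the same first $2k$ moments, and hence two observationally equivalent structures.

The divided difference of order $n$ of $1/(1+\tau s)$ is $(-s)^n/\prod_j(1+\sigma_js)$. It follows that

$$
\sum_j\pi_j\frac{\sigma_j}{1+\sigma_js}=\frac{s^{2k}}{\prod_j(1+\sigma_js)}.
$$

By (A.2), the two ASFs differ by

$$
-\frac{\kappa\chi(x)}{M}\int\frac{\eta(z)\,a'(z)\,s^{2k}}{\prod_j(1+\sigma_js)}\,dz.
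$$

Since $s=0$ only at $z=x$, this is negative wherever $\chi(x)>0$. ∎

### Proof of Proposition 1

*Upper bound.* Fix $z$. For each $t$ with $h_t(z)\in K$, let $\rho_t$ be the distance from $h_t(z)$ to the nearest other coordinate of $H$ that lies in $K$. Put $\rho_t=1$ if there is none.

Let $\hat D$ be the slope $D_t$ of the period that attains $\rho_1$, with ties broken by the smallest index. Put $\hat D=0$ if there is no such period. Then $|D_1-\hat D|\le L\rho_1$ on $\{h_1(z)\in K\}$.

The selected period is a function of $H$ and is not period 1. So $E[w(h_1(z))Y\hat D]$ is identified, by Lemma 2, for every Borel $w$ with $|w|\le1_K$.

Each gap between adjacent coordinates in $K$ is counted at most twice in $\sum_t\rho_t1\{h_t(z)\in K\}$. This sum is therefore at most $1+2|K|$. By exchangeability,

$$
\big|E[w(h_1(z))\,Y(D_1-\hat D)]\big|\le L(1+2|K|)/T.
$$

Integrate over $[l,u]$ and apply Lemma 1 to both structures, with $w=1_K\,\mathrm{sign}(G_{l,u}-\tilde G_{l,u})$. This gives the stated bound.

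*Lower bound.* Use the construction of Theorem 2(a) with $k=1$ and a smooth $v$ supported in $K=[\xi-1,\xi+1]$, with $v(\xi)=1$. Before permuting, add $T-1$ independent periods with $h_t(z)=e_t+z$, where $e_t$ is uniform on $[\xi+3,\xi+4]$, and with $U_t$ standard normal.

These paths solve the same differential equation, because $v$ vanishes along them whenever $\eta(z)\ne0$. The function $\nu=1+v(x)c(z)$ is bounded and Lipschitz in $x$, with constants that do not depend on $T$. The two structures remain equivalent.

Take $(l,u)=(-1,1)$. Then $\Delta(x)\ne0$ implies $h_1(l)<x<h_1(u)$. After the random permutation, the two functions $G_{l,u}$ therefore differ by $2\kappa E\Delta(x)/T$. Here $\kappa E\Delta$ is continuous, nonzero at $\xi$, and free of $T$. ∎

### Proof of Theorem 3

We may assume that $T=m(d+1)$.

*Step 1: each period supplies one derivative of $h$.* We prove the following claim by induction on $j=0,\dots,md$, where $t=T-j$. Let $\Pi$ be a product of $j$ entries of $J$, evaluated at arbitrary nonrandom points, and let $\Psi$ be a bounded Borel function. Then

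$$
E\big[\Psi(X^t(z^t),Y^t(z^t))\,\Pi\big]
$$

is identified for all $z^t$ outside a null set that does not depend on $\Psi$ or $\Pi$.

For $j=0$ this is (2.2). Suppose it holds for some $j<md$. Fix $z^{t-1}$ such that $(z^{t-1},z_t)$ avoids the null set for almost every $z_t$. Almost every $z^{t-1}$ has this property.

Let $\Psi$ depend only on the first $t-1$ periods. Neither $\Psi$ nor $\varepsilon_t$ then depends on $z_t$. Write $[\cdot]_M$ for truncation to $[-M,M]$, and $h^i$ and $\varepsilon_t^i$ for $i$th components. The function

$$
z_t\mapsto E\big[\Psi\,[h^i(z_t)+\varepsilon_t^i]_M\,\Pi\big]
$$

is identified almost everywhere. It is continuous, so it is identified everywhere.

Take the difference of its values at two points $y$ and $y'$, and let $M\to\infty$. Truncation is 1-Lipschitz, so dominated convergence identifies $E[\Psi\{h^i(y')-h^i(y)\}\Pi]$. Difference quotients, again with dominated convergence, then identify $E[\Psi J_{ia}(y)\Pi]$ for all $i$, $a$ and $y$. This proves the claim for $j+1$.

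A product of $m$ determinants of $J$ is a linear combination of products of $md$ entries. So, for bounded Borel functions $w_1,\dots,w_m$ with compact support,

$$
I(z^m)=E\Big[\varphi(Y^m(z^m))\prod_{t=1}^mw_t(X_t(z^t))\det J(z_t)\Big]
$$

is identified for almost every $z^m$.

*Step 2: integration over the instruments.* The area formula (Evans and Gariepy, 1992, Section 3.3) states that, for a $C^1$ map $h$ and Borel $\psi\ge0$,

$$
\int\psi(z)|\det J(z)|\,dz=\int\sum_{z:\,h(z)=y}\psi(z)\,dy.
$$

By Sard's theorem almost every $y$ is a regular value. At a regular value, the signs of $\det J$ over $h^{-1}(y)$ sum to the degree, which is one. Hence, for integrable Borel $F$ and any fixed $\varepsilon$,

$$
\int|F(h(z)+\varepsilon)\det J(z)|\,dz\le n\int|F|,\qquad
\int F(h(z)+\varepsilon)\det J(z)\,dz=\int F. \tag{A.3}
$$

Apply the first relation successively to $z_m,\dots,z_1$. For fixed $\omega$, the integral over $z^m$ of the absolute value of the integrand in $I$ is at most $\sup|\varphi|\,n^m\prod_t\int|w_t|$. This has finite expectation, so Fubini's theorem applies.

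Now fix $\omega$ and $z^{m-1}$. By (2.1), apart from the factor $\det J(z_m)$, the integrand depends on $z_m$ only through $X_m=h(z_m)+\varepsilon_m$. The second relation in (A.3) replaces $X_m$ by a variable of integration $x_m$, and $\varepsilon_m$ disappears.

What remains depends on $z_{m-1}$ only through $\det J(z_{m-1})$ and $X_{m-1}$, so the step can be repeated. After $m$ steps,

$$
\int I(z^m)\,dz^m=\int E\,\varphi\big(Y_1(x_1),\dots,Y_m(x^m)\big)\prod_{t=1}^m w_t(x_t)\,dx^m.
$$

The left side is identified, and the $w_t$ are arbitrary. ∎

### Proof of Theorem 4

Let the instruments be independent of $\omega$, with a positive density. Let $B$ be uniform on an open ball $\mathcal B$ around the identity, on whose closure $\det B>0$. Let $\phi_d$ be the standard normal density on $\mathbb R^d$.

Let $\Omega=\det(\partial/\partial B_{ij})$ be Cayley's differential operator. Expanding both determinants over permutations gives $\Omega\det B=d!$.

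Choose smooth compactly supported functions $\psi$ on $\mathcal B$ and $\chi,\eta$ on $\mathbb R^d$, with $\int\psi=\int\eta=\chi(0)=1$. Define

$$
\Delta(x)=|\mathcal B|\,\chi(x)\,\eta\big(B^{-1}(x-\varepsilon_1)\big)\,\frac{\Omega\psi(B)}{\phi_d(\varepsilon_1)}.
$$

Where the numerator is nonzero, $\varepsilon_1$ lies in a fixed bounded set. So $\Delta$ is bounded by a constant.

Let the $U_t$ be independent and uniform on $(0,1)$, and write $x_{(1)}$ for the first component of $x$. For small $\kappa>0$, the two structures have

$$
Y_1(x)=1\{U_1<\Phi(x_{(1)})\pm\kappa\Delta(x)\},\qquad Y_t(x)=1\{U_t<\Phi(x_{(1)})\}\quad(t\ge2).
$$

Their laws $Q_{\mathbf z}$ coincide if the signed measure $E[\Delta(X_1);(X_1,\dots,X_d)\in\cdot\,]$ vanishes.

At the instrument value $z_1$, we have $B^{-1}(X_1-\varepsilon_1)=z_1$. Given $B$, the density of $X_1$ cancels the factor $1/\phi_d(\varepsilon_1)$. The Fourier transform of the signed measure at $(r_1,\dots,r_d)$ is therefore

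$$
\eta(z_1)\int\chi(x)e^{ir_1'x}dx\;\prod_{t=2}^de^{-|r_t|^2/2}\int\Omega\psi(B)\,e^{i\,\mathrm{tr}(M'B)}\,dB,\qquad M=\sum_{t=2}^dr_tz_t'.
$$

Integration by parts turns the last integral into

$$
(-i)^d\det M\int\psi(B)\,e^{i\,\mathrm{tr}(M'B)}\,dB.
$$

This is zero because $M$ has rank at most $d-1$. So the two structures are observationally equivalent.

Their ASFs are continuous and differ by $2\kappa E\Delta(x)$. At $x=0$,

$$
E\Delta(0)=\iint\eta(-B^{-1}e)\,\Omega\psi(B)\,de\,dB=\int\det B\;\Omega\psi(B)\,dB=(-1)^d\,d!\neq0.\qquad∎
$$
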